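# Finite tractability of symmetric promise CSPs: a complete Boolean classification, and undecidability in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asimi and Barto determined which of the "basic" symmetric Boolean promise CSPs are finitely tractable. We classify all symmetric Boolean templates, with or without negations: such a template is finitely tractable if and only if it has a tractable sandwich with at most two elements. We also characterize finite tractability for an arbitrary finite right-hand structure when the left-hand structure is symmetric Boolean or has a single symmetric relation. Finally, we show that finite tractability is undecidable, already for three symmetric ternary relations. All these results follow from one structure theorem for finite Taylor algebras.

## 1. Introduction

A *template* is a pair $(\mathbb A,\mathbb B)$ of similar finite relational structures with a homomorphism $\mathbb A\to\mathbb B$. A *sandwich* is a structure $\mathbb C$ with $\mathbb A\to\mathbb C\to\mathbb B$. The template is *finitely tractable* if it has a finite sandwich $\mathbb C$ with $\mathrm{CSP}(\mathbb C)\in\mathrm P$. As in [AB], we assume $\mathrm P\ne\mathrm{NP}$ throughout.

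A relation is *symmetric* if it is invariant under permutations of coordinates. A structure is symmetric if all its relations are.

### Previous results

Barto [Bar] proved that 1-in-3 versus Not-All-Equal is not finitely tractable. The strongest previous result for symmetric Boolean templates is the main theorem of Asimi and Barto [AB]. It states that the following templates, and their duals, are not finitely tractable:

1. $(r\text{-in-}s,\ {\le}(2r-1)\text{-in-}s)$ together with $(\ne,\ne)$, for $1<r<s/2$;
2. $({\le}r\text{-in-}s,\ {\le}(2r-1)\text{-in-}s)$ together with $(\ne,\ne)$, for $1<r=s/2$;
3. $(r\text{-in-}s,\ {\le}(2r-1)\text{-in-}s)$ together with $(\ne,\ne)$, for $r=s/2$ even;
4. $(r\text{-in-}s,\ \text{not-all-equal-}s)$, for $s>\max(r,2)$ with $r$ even or $s$ odd.

This settles the basic tractable cases of the dichotomy in [BG]. Several questions were left open.

- Asimi and Barto ask for a classification of all symmetric Boolean templates with negations, or even of all symmetric Boolean templates. The computational complexity of these templates is known [BG, FKOS].
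- They also ask whether two-element sandwiches always suffice in this class. Non-symmetric Boolean templates can require arbitrarily large sandwiches [D+, KMZ].
- Barto, Battistelli and Berg [BBB] ask which templates $(\text{1-in-3},\mathbb B)$ with $|B|=3$ are finitely tractable.
- Larrauri [Lar] proves several PCSP meta-problems undecidable and asks whether finite tractability is decidable.

Finite tractability is also understood for pairs of undirected graphs [KMZ] and for certain templates with functional $\mathbb B$ [NŽ]. Further examples that are not finitely tractable appear in [Mot].

### New results

We answer all four questions. For a Boolean relation $P$ and a Boolean operation $\omega$, let $P_\omega$ be the closure of $P$ under $\omega$. Define $\mathbb A_\omega$ by closing every relation of $\mathbb A$. Write $\mathrm{maj}$ for ternary majority and $\oplus$ for $x+y+z\bmod 2$.

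**Theorem 1.** Let $(\mathbb A,\mathbb B)$ be a Boolean template with $\mathbb A$ symmetric. It is finitely tractable if and only if $\mathbb A_\omega\to\mathbb B$ for some $\omega\in\{\wedge,\vee,\mathrm{maj},\oplus\}$. In particular, if it has a finite tractable sandwich, then it has one with two elements.

Items 1–4 above follow by inspecting the four closures. Theorem 1 also covers the symmetric relaxations that [AB] identify as the obstacle to their method. For example, ${\le}2\text{-in-}s$ versus $\{0,1\}^s\setminus\{1^s\}$, together with $(\ne,\ne)$, is not finitely tractable for any $s\ge3$.

Next we allow any finite $\mathbb B$. For $m\ge1$ and $a\in\{0,1\}$, put $\iota(a)=(a,a,a,a)\in\mathbb Z_m\times\{0,1\}^3$, and let
$$U_m=\{\iota(0),\iota(1)\}\cup\{(x,e,0,1):x\in\mathbb Z_m,\ e\in\{0,1\}\}.$$
Let $w_m$ be the $(2m+1)$-ary operation on $U_m$ that acts on the four components as sum, majority, minimum and maximum. For Boolean $\mathbb A$, let $\mathbb U_m(\mathbb A)$ be the structure on $U_m$ whose relations are the closures of the $\iota(P)$ under $w_m$, where $P$ ranges over the relations of $\mathbb A$.

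**Theorem 2.** A template $(\mathbb A,\mathbb B)$ with $\mathbb A$ symmetric and Boolean is finitely tractable if and only if $\mathbb U_m(\mathbb A)\to\mathbb B$ for some $m$.

We can also allow any finite domain on the left.

**Theorem 3.** Let $\mathbb A=(A;P^1,\dots,P^n)$ be symmetric, with arities $k_l\ge3$. Suppose that the intersection of the binary projections of the $P^l$ is a connected non-bipartite graph on $A$, with loops allowed. Then a template $(\mathbb A,\mathbb B)$ is finitely tractable if and only if it has a sandwich
$$\bigl(G;\ (x_1+\dots+x_{k_l}\in K_l)_{l=1}^n\bigr),$$
where $G$ is a finite abelian group and each $K_l$ is a coset of a subgroup. If $n=1$, then $K_1$ can be taken to be a singleton.

For one relation, non-bipartiteness is automatic. A disconnected structure can be treated component by component, since disjoint unions of tractable structures are tractable.

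Taking $\mathbb B=\mathbb A$ gives an analogue of the Hell–Nešetřil theorem [HN] in every arity $k\ge3$: a connected symmetric relation has a tractable CSP exactly when it is homomorphically equivalent to an equation $x_1+\dots+x_k=g$ over a finite abelian group. The same equations govern the counting problem [DGJ].

**Corollary 4.** Let $0<r<s$ and $s\ge3$. A template $(r\text{-in-}s,\mathbb B)$ is finitely tractable if and only if $(\mathbb Z_m;x_1+\dots+x_s=r)\to\mathbb B$ for some $m$. For 1-in-3 and $|B|\le3$, one can take $m=3$.

For symmetric templates in general, no effective classification exists.

**Theorem 5.** There is a nine-element structure $\mathbb A$ with three symmetric ternary relations such that it is undecidable, given a symmetric $\mathbb B$, whether $(\mathbb A,\mathbb B)$ is finitely tractable. This holds even under the promise that $\mathrm{PCSP}(\mathbb A,\mathbb B)\in\mathrm P$. Consequently, the size of a smallest finite tractable sandwich has no computable bound.

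The proof in [AB] evaluates doubly cyclic polymorphisms. We instead use absorption to show that a tractable sandwich can be replaced by one of an explicit form. The main tool is Theorem 9.

## 2. Preliminaries

### Relations

Maps are applied to tuples coordinatewise. For $R\subseteq X^k$ and $I\subseteq[k]$, let $R_I$ be the projection to $I$. We call $R$ *subdirect* if all its unary projections equal $X$.

A nonempty $T\subseteq X\times Y$ is *linked* if any two of its pairs are joined by a sequence of pairs of $T$ in which consecutive pairs agree in a coordinate. A symmetric subdirect binary relation is linked exactly when it is a connected non-bipartite graph.

For $i\notin I\ne\emptyset$, we say that $R$ *links $i$ with $I$* if $R_{I\cup\{i\}}$ is linked as a subset of $X\times X^I$. This property passes to nonempty subsets of $I$. We call $R$ *well linked* if $k\ge3$, $R$ is subdirect, and $R$ links $i$ with $I$ whenever $i\notin I$ and $1\le|I|\le k-2$.

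A symmetric relation $P$ of arity at least two is *connected* if it is subdirect and the graph $P_{12}$ is connected. For a nonempty subset $W$ of an abelian group, $\operatorname{Aff}(W)$ denotes the smallest coset containing $W$.

**Lemma 6.** Let $P\subseteq X^k$ be symmetric and connected.

(a) If $k\ge3$, then $P$ is well linked.

(b) If $X$ is a subset of an abelian group $G$ and $\operatorname{Aff}(X)=G$, then $\operatorname{Aff}(P)=\{x\in G^k:\sum_i x_i\in K\}$, where $K=\operatorname{Aff}\{\sum_i p_i:p\in P\}$.

*Proof.* If $(a,b,z)\in P$, where $z\in X^{k-2}$, then $(b,a,z)\in P$. So $a$ and $b$ have the common neighbour $z$ in the projection that omits the second coordinate. Connectivity and symmetry give (a).

For (b), the subgroup of which $\operatorname{Aff}(P)$ is a coset contains $(a-b,b-a,0,\dots,0)$ for every edge $ab$. The differences $a-b$ generate $G$. By symmetry, the subgroup contains every vector with sum zero. ∎

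### Algebras

All algebras are finite and idempotent. We write $\le$ for "is a subuniverse of" and $\langle W\rangle$ for the subuniverse generated by $W$.

An operation $c$ of arity $p\ge2$ is *cyclic* if $c(x_1,\dots,x_p)=c(x_2,\dots,x_p,x_1)$. An algebra is *Taylor* if it has a cyclic term operation; this is equivalent to the usual definition by [BK]. It is *minimal Taylor* if no proper subclone of its clone of term operations is Taylor. We may therefore assume that a minimal Taylor algebra has a single basic operation $c$, which is cyclic.

A nonempty subuniverse $Y\le X$ *absorbs* $X$ if some term $t$ of arity $n\ge2$ takes a value in $Y$ whenever at most one argument is outside $Y$. We then also say that $Y$ is *$n$-absorbing*. Write $Y\lhd X$ if $Y$ is 3-absorbing; this includes the 2-absorbing case and the case $Y=X$. Let $\lhd^*$ be the transitive closure of $\lhd$. We call $X$ *reduced* if $Y\lhd X$ implies $Y=X$.

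The relations $\lhd$ and $\lhd^*$ are preserved by surjective homomorphic images, by nonempty preimages, and by nonempty intersections with a subalgebra. In particular, if $Y,Y'\lhd^*X$ intersect, then $Y\cap Y'\lhd^*X$. Composing terms shows that $Y\lhd^*X$ implies that $Y$ absorbs $X$.

We use the following published results.

**(F1)** A finite core $\mathbb C$ whose CSP is not NP-complete has an idempotent cyclic polymorphism of every prime arity greater than $|C|$ [BJK, BK]. A finite structure with an idempotent cyclic polymorphism has its CSP in P [Bul, Zh1].

**(F2)** Every Taylor algebra has a minimal Taylor reduct. Subalgebras, finite powers and quotients of a minimal Taylor algebra are minimal Taylor. In a minimal Taylor algebra, the union of two 3-absorbing subuniverses is a subuniverse [B+, §5].

**(F3)** If $X$ is a reduced Taylor algebra, then the only linked subdirect subuniverse of $X^2$ is $X^2$. This is the Absorption Theorem of [BK] in its refined form [B+, §4].

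**(F4)** An algebra $G$ is *abelian* if the diagonal is a block of a congruence of $G^2$. This property passes to products and subalgebras. An abelian Taylor algebra is *affine*: it has an abelian group structure such that $x-y+z$ is a term operation and every term operation has the form $\sum_l\alpha_lx_l$, for endomorphisms $\alpha_l$ whose sum is the identity [HM, BKS].

**(F5)** For congruences $\alpha,\beta$ of a finite algebra, write $\alpha\sim\beta$ if $\alpha\vee\beta$ is solvable over $\alpha\wedge\beta$. Then $\sim$ is a congruence of the congruence lattice [HM, Chapter 7]. In particular, $\alpha\sim1$ means that the quotient by $\alpha$ is solvable, which holds if the quotient is abelian. A solvable Taylor algebra has a Mal'tsev term [HM, BKS].

The next lemma collects standard facts from [BK, Zh2]. Part (d) is Zhuk's centre lemma.

**Lemma 7.** Let $C,X,Y$ be subalgebras of finite powers of a minimal Taylor algebra.

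(a) Suppose that the image of a map $h:A\to C$ generates $C$. If $P\subseteq A^k$ is well linked, then so is $\langle hP\rangle\le C^k$. The same holds for linked subdirect binary relations.

(b) An absorbing subuniverse of a linked $T\le X\times Y$ is linked.

(c) If $X$ and $Y$ are reduced, then so is $X\times Y$, and every linked subdirect $T\le X\times Y$ equals $X\times Y$.

(d) Let $T\le X\times Y$ be subdirect and $Y$ reduced. If $X_0=\{x:\{x\}\times Y\subseteq T\}$ is nonempty, then it absorbs $X$.

*Proof.* (a) Images of linked relations are linked, and projections commute with generation. So it suffices to show that $\langle T\rangle$ is linked when $T$ is. In an element $t(u_1,\dots,u_n)$ with all $u_l\in T$, move the arguments one at a time along paths in $T$ to a fixed $u\in T$. This gives a path to $t(u,\dots,u)=u$.

(b) Let $t$ witness the absorption, and let $u,v$ lie in the absorbing subuniverse. Pass from $t(u,\dots,u)$ to $t(v,\dots,v)$ by moving one argument at a time along a path in $T$. All intermediate values lie in the absorbing subuniverse.

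(c) If $W\lhd X\times Y$, then $W$ projects onto $X$. By idempotence, each fibre $\{y:(x,y)\in W\}$ is 3-absorbing, so it equals $Y$. For the second claim, apply (F3) to the relation $\{((x,y),(x',y')):(x,y')\in T\}$ on $X\times Y$.

(d) The set $X_0$ and the sets $N(x)=\{y:(x,y)\in T\}$ are subuniverses. Let $x'$ be a value of $c$ with one argument equal to $x$ and the others in $X_0$. Then
$$N(x')\supseteq c(N(x),Y,\dots,Y)\supseteq N(x).$$
If the second inclusion is an equality, then $N(x)$ is 2-absorbing via $c(u,v,\dots,v)$, so $N(x)=Y$. Thus the neighbourhood grows strictly until it equals $Y$. The complete composition tree of $c$ of depth $|Y|$ therefore witnesses the absorption. ∎

## 3. The structure theorem

We begin with a Helly property. Related properties appear in Zhuk's theory of strong subalgebras [Zh2] and Brady's theory of stable subalgebras [Bra].

**Lemma 8.** Let $R$ be minimal Taylor. If $X_1,\dots,X_k\lhd^*R$ intersect pairwise, then they have a common element.

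*Proof.* It suffices to treat three sets $X,Y,S$. The general case then follows by induction, replacing each $X_i$ with $X_i\cap X_k$. Let $a,b\ge1$ be the lengths of $\lhd$-chains from $X$ and from $Y$ to $R$. We use induction on $a+b$.

Suppose $a=b=1$. By (F2), $W=(X\times R)\cup(R\times Y)$ is a subuniverse of $R^2$. Choose $u\in S\cap X$, $v\in S\cap Y$ and $w\in X\cap Y$. Let an $n$-ary term $t$ witness that $S$ absorbs $R$, and put
$$w_i=t(u,\dots,u,w,v,\dots,v)\in S,$$
with $w$ in position $i$. Then $w_1\in Y$, $w_n\in X$, and $(w_i,w_{i+1})\in W$ for $i<n$. For the largest $i$ with $w_i\in Y$, we therefore have $w_i\in X\cap Y\cap S$.

Otherwise, say $a\ge2$. Let $X'\lhd R$ be the member of the chain for $X$ that immediately precedes $R$. By induction, $X'\cap Y\cap S\ne\emptyset$. So $X$, $Y\cap X'$ and $S\cap X'$ intersect pairwise. Apply induction inside $X'$, where the chain lengths are $a-1$ and $b$. ∎

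**Theorem 9.** Let $C$ be a minimal Taylor algebra, and let $E\le C^2$ be symmetric, subdirect and linked. Call $R\le C^k$, $k\ge2$, *admissible* if every $R_{ij}$ with $i\ne j$ contains $E$ or contains the equality relation on $C$. There are a finite abelian group $G$ and maps $\psi:C\to G$ and $\sigma:G\to C$ such that
$$\sigma\bigl(\operatorname{Aff}(\psi R)\bigr)\subseteq R$$
for every admissible well-linked $R$.

The following lemma is used twice in the proof.

**Lemma 10.** For $C$ and $E$ as in Theorem 9, there is a reduced $D\lhd^*C$ such that every admissible $R\le C^k$ satisfies the following, where $S=R\cap D^k$.

(i) $S$ is subdirect in $D^k$.

(ii) If $S_I=D^I$ and $R$ links $i$ with $I$, then $S_{I\cup\{i\}}=D^{I\cup\{i\}}$.

*Proof.* Choose $D\lhd^*C$ minimal subject to $E'=E\cap D^2\ne\emptyset$. Then $E'\lhd^*E$. The two projections of $E'$ coincide, and by minimality they equal $D$. By Lemma 7(b), $E'$ is a connected non-bipartite graph on $D$.

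Suppose that $Y_0\lhd D$ is proper. Let $Y_{n+1}$ be the set of $E'$-neighbours of $Y_n$. Then every $Y_n\lhd D$, and $Y_n=D$ for large $n$. The last proper $Y_n$ has neighbourhood $D$, so it contains an edge. This contradicts minimality. Hence $D$ is reduced.

For admissible $R$, the sets $\{x\in R:x_i\in D\}$ intersect pairwise. Lemma 8 gives $S\ne\emptyset$, and so $S\lhd^*R$. Each projection $S_i$ satisfies $S_i\lhd^*D$, hence $S_i=D$. Part (ii) follows from Lemma 7(b) and (c). ∎

*Proof of Theorem 9.* Take $D$ from Lemma 10. Throughout, $R\le C^k$ is admissible and well linked, and $S=R\cap D^k$. Repeated use of Lemma 10(ii) gives
$$S_I=D^I\qquad\text{whenever }|I|\le k-1.\tag{1}$$

**Step 1: an affine quotient of $D$.** Let $\tau_i$ consist of all pairs $(s_i,s'_i)$ such that $s,s'\in S$ agree outside coordinate $i$. This is a reflexive symmetric subuniverse of $D^2$, so its transitive closure $\lambda_i$ is a congruence. We claim that, for $s,s'\in S$ and $j\in[k]$,
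$$s_i\mathrel{\lambda_i}s'_i\ \text{ for all }i\ne j\quad\Longrightarrow\quad s_j\mathrel{\lambda_j}s'_j.\tag{2}$$

By (1), we can change the coordinates other than $j$ one at a time, each time choosing a suitable entry at $j$. So it suffices to treat the case where $s,s'$ agree outside $\{i,j\}$. Write tuples as $(a,b,z)$, with $a$ at coordinate $i$ and $b$ at coordinate $j$. Consider
$$T=\{((a,a'),z):\exists b\ \ (a,b,z),(a',b,z)\in S\}\le\tau_i\times D^{k-2}.$$
Let $\tau^0$ be the set of pairs that are $T$-related to every $z$. By (1), it contains the equality relation. By Lemma 7(d), it absorbs $\tau_i$, say via $t$.

For $(a,a')\in\tau_i$, the elements $t(a',\dots,a',a,\dots,a)$ form a $\tau^0$-path from $a$ to $a'$. Hence there is a $\tau^0$-path $s_i=a_0,\dots,a_n=s'_i$. Let $z$ be the common part of $s$ and $s'$. Choose $b_l$ with $(a_{l-1},b_l,z),(a_l,b_l,z)\in S$. Then $s_j,b_1,\dots,b_n,s'_j$ is a $\tau_j$-path. This proves (2).

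Now fix the values of all but three coordinates $i,j,l$ of $S$, and factor those three coordinates by $\lambda_i,\lambda_j,\lambda_l$. By (1) and (2), the result is a Latin square. It is thus the graph of a homomorphism $D/\lambda_i\times D/\lambda_j\to D/\lambda_l$ whose fibres are graphs of isomorphisms $D/\lambda_i\to D/\lambda_j$. Identifying the two factors by one of these isomorphisms shows that $D/\lambda_i$ is abelian.

Let $\lambda$ be the intersection of the $\lambda_i$ over all $R$ and $i$; only finitely many distinct congruences occur. By (F4), $G=D/\lambda$ is affine. Let $\pi:D\to G$ be the quotient map.

For each $R$, the set $\pi S$ is a coset of a subgroup $L$ of $G^k$. There are also subgroups $N_i$ of $G$ such that $a\mathrel{\lambda_i}a'$ if and only if $\pi a-\pi a'\in N_i$.

**Step 2: changing one coordinate.** Fix $i$. For $y\in D^{[k]\setminus\{i\}}$, let
$$K(y)=\{\pi s_i:s\in S\text{ extends }y\}.$$
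This is a nonempty subuniverse of $G$, so it is a coset of a subgroup $H(y)\subseteq N_i$. We claim that
$$H(y)=N_i\qquad\text{for every }y.\tag{3}$$

On $G$, the cyclic operation has the form $\alpha(x_1+\dots+x_p)$ with $p\alpha=\mathrm{id}$. So $\alpha$ is bijective. It preserves each $H(y)$, because $K(y)$ is a subuniverse. From $K(c(y_1,\dots,y_p))\supseteq c(K(y_1),\dots,K(y_p))$ we obtain
$$H(c(y_1,\dots,y_p))\supseteq H(y_1)+\dots+H(y_p).$$
Consequently there is a largest subgroup $H$ among the $H(y)$, and $\{y:H(y)=H\}$ is a 2-absorbing subuniverse of $D^{k-1}$. Since $D^{k-1}$ is reduced, all $H(y)$ equal $H$. Every $(a,a')\in\tau_i$ now satisfies $\pi a-\pi a'\in H$, so $N_i\subseteq H$. This proves (3).

Together, (2) and (3) give
$$(0,\dots,0,g,0,\dots,0)\in L\iff g\in N_i,\tag{4}$$
where $g$ is in position $i$.

**Step 3: the map $\psi$.** Let an $n$-ary term $t$ witness that $D$ absorbs $C$. For $d\in D$ and $a\in C$, define
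$$\psi_d(a)=\sum_{l=1}^n\pi\bigl(t(d,\dots,d,a,d,\dots,d)\bigr)-(n-1)\pi(d),$$
with $a$ in position $l$ in the $l$-th summand. Since $t$ acts affinely on $G$, we have $\psi_d(a)=\pi(a)$ for $a\in D$.

For $x\in R$ and $s\in S$, all the tuples $t(s,\dots,s,x,s,\dots,s)$ lie in $S$. As $\pi S$ is a coset,
$$\bigl(\psi_{s_1}(x_1),\dots,\psi_{s_k}(x_k)\bigr)\in\pi S.\tag{5}$$

We show that, modulo $N_i$, the map $\psi_d$ does not depend on $d$. Given $d,d'\in D$, choose $j\ne i$. By (1), there are $s,s'\in S$ that agree outside $\{i,j\}$ and have $s_i=d$ and $s'_i=d'$. Put $\delta_l=\psi_{s_l}-\psi_{s'_l}$, so that $\delta_l=0$ for $l\notin\{i,j\}$. Subtracting two instances of (5) and using (4) gives
$$\delta_i(x_i)\in N_i\iff\delta_j(x_j)\in N_j\qquad(x\in R).$$
Both statements hold for $x\in S$, where both values are zero. Since $R_{ij}$ is linked and subdirect, it follows that $\delta_i(C)\subseteq N_i$.

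Fix $d_0\in D$ and put $\psi=\psi_{d_0}$. This map does not depend on $R$. By (4), (5) and the preceding paragraph, $\psi R\subseteq\pi S$. Hence
$$\operatorname{Aff}(\psi R)\subseteq\pi S.\tag{6}$$

**Step 4: the fibres.** For $a\in G$, let $D_a=\pi^{-1}(a)$. For $g\in\pi S$, let
$$S^g=\{s\in S:\pi s=g\}\le D_{g_1}\times\dots\times D_{g_k}.$$

Every projection of $S^g$ to $k-1$ coordinates is the full product of the corresponding blocks. Indeed, given entries from those blocks, (1) supplies an entry at the missing coordinate $i$. By (4), its image lies in $g_i+N_i$. By (3), it can be replaced with an entry whose image is $g_i$.

We next show that $S^g$ links $k$ with $[k-1]$. Let $\eta,\eta',\Lambda$ be the kernels on $S$ of the maps $s\mapsto s_k$, $s\mapsto s_{[k-1]}$ and $s\mapsto\pi s$. Since $\lambda\subseteq\lambda_k$, we have $\Lambda\subseteq\eta\vee\eta'$. Since $S/\Lambda$ is abelian, $\Lambda\sim1$. By (F5),
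$$\gamma:=(\eta\wedge\Lambda)\vee(\eta'\wedge\Lambda)\ \sim\ \eta\vee\eta'\ \sim\ 1.$$
So $S/\gamma$ has a Mal'tsev term, and every reflexive subuniverse of its square is a congruence. In particular, the relational product of the images of $\eta$ and $\eta'$ is a congruence. It therefore contains the image of $\eta\vee\eta'$.

Thus, for $u,v\in S^g$, there are $u^1,\dots,u^4\in S$ with
$$u\mathrel\gamma u^1\mathrel\eta u^2\mathrel\gamma u^3\mathrel{\eta'}u^4\mathrel\gamma v.$$
As $\gamma\subseteq\Lambda$, we have $\pi u^1=\pi u^4=g$ and $\pi u^2=\pi u^3$. This last vector agrees with $g$ at coordinate $k$ because $u^1\mathrel\eta u^2$, and elsewhere because $u^3\mathrel{\eta'}u^4$. So all these tuples lie in $S^g$, and $u\mathrel\gamma v$. By the definition of $\gamma$, the tuples $u$ and $v$ are joined inside $S^g$ by $\eta$-steps and $\eta'$-steps, as required.

**Step 5: the map $\sigma$.** Let $\Sigma=\prod_{a\in G}D_a$. This is a minimal Taylor algebra whose elements are the sections of $\pi$. For each $R$ and each $g\in\pi S$, put
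$$T^{R,g}=\{(\sigma_1,\dots,\sigma_k)\in\Sigma^k:(\sigma_1(g_1),\dots,\sigma_k(g_k))\in S\}.$$
This is the full preimage of $S^g$ under a product of surjective homomorphisms. By Step 4, its projections to $k-1$ coordinates are full, and it links $k$ with $[k-1]$. Since $k\ge3$, its binary projections are full.

Apply Lemma 10 to the algebra $\Sigma$, with $\Sigma^2$ in place of $E$. We obtain one nonempty $M\le\Sigma$ that works for all the relations $T^{R,g}$. Applying part (ii) successively to $I=[1],\dots,[k-1]$ gives $M^k\subseteq T^{R,g}$.

Choose any $\sigma\in M$. Then $(\sigma,\dots,\sigma)\in T^{R,g}$ for all $R$ and $g$, so $\sigma(\pi S)\subseteq S\subseteq R$. Together with (6), this proves the theorem. ∎

## 4. Proofs of Theorem 3 and Corollary 4

We use the following setup here and in Section 5. Suppose that $(\mathbb A,\mathbb B)$ is finitely tractable. Choose homomorphisms
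$$\mathbb A\xrightarrow{h}\mathbb C_0\xrightarrow{\chi_0}\mathbb B$$
with $\mathbb C_0$ a finite tractable core. By (F1) and (F2), its domain carries a minimal Taylor algebra $C_0$ whose operations are polymorphisms. Hence
$$\chi_0\langle hP\rangle\subseteq Q\tag{7}$$
for every pair $(P,Q)$ of corresponding relations of $\mathbb A$ and $\mathbb B$.

*Proof of Theorem 3.* The stated sandwiches are tractable, since their instances are linear systems over a finite abelian group.

Conversely, let $C=\langle hA\rangle$ and $E=\langle hE_0\rangle$, where $E_0$ is the graph in the hypothesis. By Lemmas 6(a) and 7(a), Theorem 9 applies to all the relations $\langle hP^l\rangle$. With $\varphi=\psi h$, it gives
$$\chi_0\sigma\bigl(\operatorname{Aff}(\varphi P^l)\bigr)\subseteq Q^l$$
for the corresponding relations $Q^l$ of $\mathbb B$. So the relations $\operatorname{Aff}(\varphi P^l)$ form a sandwich.

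After translating and passing to a subgroup, we may assume that $\operatorname{Aff}(\varphi A)=G$. Lemma 6(b) then gives the required form.

If $n=1$ and $K_1$ is a coset of $H$, pass to $G/H$. The quotient map and any choice of coset representatives are homomorphisms in the two directions. ∎

*Proof of Corollary 4.* If $\varphi$ maps $r$-in-$s$ to $(G;\sum x_i=g)$, then $x\mapsto\varphi(0)+x(\varphi(1)-\varphi(0))$ maps $(\mathbb Z_{|G|};\sum x_i=r)$ to the same structure. So the first claim follows from Theorem 3.

Now suppose that $(\mathbb Z_m;x+y+z=1)\to\mathbb B$ and $B\subseteq\{0,1,2\}$. We may assume that $\mathbb B$ has no constant tuple. The image of a uniformly random solution is an exchangeable, pairwise independent triple of colours. Let $(p_0,p_1,p_2)$ be its marginal distribution.

The three events that two specified positions have equal colours are disjoint. Each has probability $\sum_a p_a^2\ge1/3$. Hence all $p_a=1/3$, and three distinct colours never occur.

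Let $q_{ab}$ be the probability of $(a,a,b)$. For distinct $a,b,c$, pairwise independence gives
$$q_{ab}+q_{ac}=\tfrac19=q_{ab}+q_{ba}.$$
Thus $q_{01}=q_{12}=q_{20}$, and after renaming the colours this value is positive. So $\mathbb B$ contains all permutations of $(0,0,1)$, $(1,1,2)$ and $(2,2,0)$. These are exactly the solutions of $x+y+z=1$ in $\mathbb Z_3$. ∎

## 5. Proofs of Theorems 1 and 2

The structures $\mathbb A_\omega$ and $\mathbb U_m(\mathbb A)$ admit homomorphisms from $\mathbb A$ and have idempotent cyclic polymorphisms. By (F1), this proves the "if" directions of both theorems.

For the converses, use the setup of Section 4 with $A=\{0,1\}$. Let $C\le C_0^2$ be generated by
$$\mathbf0=(h(0),h(1)),\qquad\mathbf1=(h(1),h(0)).$$
Swapping the two coordinates is an involutive automorphism $\nu$ of $C$ that exchanges $\mathbf0$ and $\mathbf1$. Let $\chi:C\to B$ be the first projection followed by $\chi_0$.

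For any Boolean relation $P$, write $\langle P\rangle$ for the subpower of $C$ generated by its image under $a\mapsto\mathbf a$. Put $P^*=\chi\langle P\rangle$. By (7), $P^*\subseteq Q$ for every relation pair $(P,Q)$ of the template.

Let $\operatorname{Aff}_m(P)$ be the affine hull of the image of $P$ in $\mathbb Z_m^k$. Recall that $P_{\mathrm{maj}}$ consists of the tuples $e$ such that $e_I\in P_I$ whenever $|I|\le2$. In particular, it is closed under majority of every odd arity.

**Proposition 11.** There are $m\ge1$ and $\Phi:\mathbb Z_m\times\{0,1\}\to C$ such that, for every symmetric $P\subseteq\{0,1\}^k$ with $|P|\ge2$,
$$x\in\operatorname{Aff}_m(P),\ e\in P_{\mathrm{maj}}\quad\Longrightarrow\quad\bigl(\Phi(x_i,e_i)\bigr)_{i=1}^k\in\langle P\rangle.\tag{8}$$

*Proof.* Apply Theorem 9 with $E=\langle\{00,01,10\}\rangle$. Put $m=|G|$ and
$$f(x)=\sigma\bigl(\psi\mathbf0+x(\psi\mathbf1-\psi\mathbf0)\bigr),\qquad\Phi(x,0)=f(x),\qquad\Phi(x,1)=\nu f(1-x).$$

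We first prove (8) for every well-linked Boolean $P$, symmetric or not. Obtain $P'$ and $x'$ from $P$ and $x$ by applying $a\mapsto1-a$ at the coordinates where $e_i=1$. Then $P'$ is well linked and $x'\in\operatorname{Aff}_m(P')$.

Each binary projection of $P'$ contains $00$. It is linked and subdirect, so it has at least three elements. It therefore contains $\{00,11\}$ or $\{00,01,10\}$. Thus $\langle P'\rangle$ is admissible and well linked, and Theorem 9 gives $f(x')\in\langle P'\rangle$. Applying $\nu$ at the negated coordinates gives (8).

By Lemma 6(a), this covers all symmetric $P$ of arity at least three that contain a non-constant tuple. Three cases remain.

- If $P=\{0^k,1^k\}$, then $x$ and $e$ are constant, and $\langle P\rangle$ contains all constant tuples.
- If $P=\{01,10\}$, then $\langle P\rangle$ is the graph of $\nu$. Use the identity $\Phi(1-a,1-b)=\nu\Phi(a,b)$.
- If $k=2$ and $|P|\ge3$, then $P\times\{0,1\}$ is well linked. Apply (8) to it and project. ∎

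*Proof of Theorem 2.* Define $\Psi:U_m\to C$ by $\Psi(\iota(a))=\mathbf a$ and $\Psi(x,e,0,1)=\Phi(x,e)$. We show that $\chi\Psi$ is a homomorphism from $\mathbb U_m(\mathbb A)$ to $\mathbb B$.

Let $P$ be a $k$-ary relation of $\mathbb A$. A tuple in the corresponding relation of $\mathbb U_m(\mathbb A)$ has the form $u=t(\iota p^1,\dots,\iota p^n)$. Here $p^l\in P$, and $t$ is a term in $w_m$ in which every variable occurs.

Let $J$ be the set of coordinates at which all the $p^l$ agree. Then $u_i=\iota(p^1_i)$ for $i\in J$, while $u_i$ has the form $(x_i,e_i,0,1)$ for $i\notin J$. If $J=[k]$, then clearly $\Psi u\in\langle P\rangle$.

Otherwise, let $P'$ be the relation on the coordinates outside $J$ obtained from $P$ by fixing the values $p^1_J$. It is symmetric and has at least two tuples. Moreover, $x\in\operatorname{Aff}_m(P')$ and $e\in P'_{\mathrm{maj}}$. Proposition 11 and idempotence give $\Psi u\in\langle P\rangle$. Hence $\chi\Psi u\in P^*\subseteq Q$. ∎

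For Theorem 1 we need two elementary facts about subsets of $\mathbb Z_m$.

**(S1)** If $|X|+|Y|>m$, then $X+Y=\mathbb Z_m$. Indeed, $X$ meets $r-Y$ for every $r$.

**(S2)** If $|X|=|Y|=|Z|=m/2$ and $X+Y+Z\ne\mathbb Z_m$, then $X$ is a coset of $2\mathbb Z_m$. Indeed, (S1) gives $|X+Y|\le m/2$, so the translates $X+y$ with $y\in Y$ coincide. The stabilizer of $X$ thus has at least $m/2$ elements, and $X$ is one of its cosets.

*Proof of Theorem 1.* If $\chi(\mathbf0)=\chi(\mathbf1)$, there is a constant homomorphism $\mathbb A\to\mathbb B$. It is also a homomorphism from every $\mathbb A_\omega$. Otherwise, rename the elements of $B$ so that $\chi(\mathbf0)=0$ and $\chi(\mathbf1)=1$. We find a single $\omega$ such that $P_\omega\subseteq P^*$ for *every* symmetric Boolean relation $P$.

The relation $P^*$ is symmetric and contains $P$. Idempotence also gives a *padding rule*: if $u$ is a Boolean tuple, possibly empty, and $P'\times\{u\}\subseteq P$, then $(P')^*\times\{u\}\subseteq P^*$.

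Relations containing only constant tuples are closed under all four operations. So we consider only relations $P\subseteq\{0,1\}^k$ containing a non-constant tuple. In particular, $k\ge2$.

For $a,b\in\{0,1\}$, put $F_a(x)=\chi\Phi(x,a)$ and $W_{a,b}=F_a^{-1}(b)$. Let $r$ be the weight of any tuple of $P$. By Proposition 11 and Lemma 6(b), every $y\in\{0,1\}^k$ satisfies
$$e\in P_{\mathrm{maj}},\quad r\in W_{e_1,y_1}+\dots+W_{e_k,y_k}\quad\Longrightarrow\quad y\in P^*.\tag{9}$$

**Case 1: $|W_{0,1}|+|W_{1,1}|>m$.** We take $\omega=\vee$. By (S1) and (9) with $e=(1,0,\dots,0)$, we have $1^b\in(1\text{-in-}b)^*$ for every $b\ge2$.

A tuple of $P_\vee\setminus P$ has weight $j>i$ for some weight $i\ge1$ occurring in $P$. Pad $1$-in-$(j-i+1)$ with $i-1$ ones and $k-j$ zeros. This shows that $P^*$ contains the tuples of weight $j$.

**Case 2: $|W_{0,1}|+|W_{1,1}|<m$.** Then $|W_{0,0}|+|W_{1,0}|>m$, and the dual argument gives $\omega=\wedge$.

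In the remaining cases the sum equals $m$. So, for some $q$,
$$|W_{0,0}|=|W_{1,1}|=q,\qquad|W_{0,1}|=|W_{1,0}|=m-q.$$

**Case 3: $q>m/2$.** Apply (S1) and (9) with $y=e$. This gives $P_{\mathrm{maj}}\subseteq P^*$.

**Case 4: $q<m/2$.** We take $\omega=\oplus$. By (S1) and (9), $P^*$ contains the negation of every tuple in $P_{\mathrm{maj}}$. If $P_{12}=\{0,1\}^2$, then $P^*$ is full. Otherwise, up to duality, $P$ is $1$-in-$k$ or ${\le}1$-in-$k$.

For $b\ge3$ we have $0^b\in(1\text{-in-}b)_{\mathrm{maj}}$, so $1^b\in(1\text{-in-}b)^*$. By padding, $P^*$ contains weight 1 and all weights from 3 to $k$. This suffices for $1$-in-$k$, whose $\oplus$-closure has only odd weights.

For ${\le}1$-in-$k$, weight 0 is already present. Weight 2 follows by padding $11\in({\le}1\text{-in-}2)^*$. So $P^*$ is full.

**Case 5: $q=m/2$.** Now $m$ is even. Call $x\bmod2$ and $(x+1)\bmod2$ the *parity functions*.

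*(a) Both $F_0$ and $F_1$ equal $x\bmod2$.* By (8), $P^*$ contains $\operatorname{Aff}_m(P)\bmod2=P_\oplus$. Take $\omega=\oplus$.

In the other three subcases we take $\omega=\mathrm{maj}$. Binary Boolean relations are closed under majority, so assume $k\ge3$.

*(b) Some $F_a$ is not a parity function.* Then neither $W_{a,0}$ nor $W_{a,1}$ is a coset of $2\mathbb Z_m$. Choose a non-constant $e\in P$. By (S2), the sumset in (9) is $\mathbb Z_m$ for every $y$. So $P^*$ is full.

*(c) $F_0$ and $F_1$ are different parity functions.* The sumset in (9) is the parity class of $\sum y_i+\sum e_i+kF_0(0)$. Take a non-constant tuple of $P$ and three coordinates on which it is non-constant. The majority of its three rearrangements on these coordinates has weight differing by one from the original. So $P_{\mathrm{maj}}$ contains weights of both parities, and (9) shows that $P^*$ is full.

*(d) Both $F_0$ and $F_1$ equal $(x+1)\bmod2$.* For $0<r<k$, (9) shows that $(r\text{-in-}k)^*$ contains all weights congruent to $k-r$ modulo 2. Padding supplies the other parity:

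- If $1\le r\le k-2$, pad $r$-in-$(k-1)$ with a zero. Thus $(r\text{-in-}k)^*$ contains all weights $0,\dots,k-1$.
- If $2\le r\le k-1$, pad $(r-1)$-in-$(k-1)$ with a one. Thus $(r\text{-in-}k)^*$ contains all weights $1,\dots,k$.

Since $k\ge3$, at least one of these applies to the weight of any non-constant tuple of $P$. So $P^*$ contains all non-constant tuples.

If $0^k\in P_{\mathrm{maj}}$, then $P$ contains a tuple of weight at most $k-2$. Either this tuple is $0^k$ or the first item applies. In both cases $0^k\in P^*$. The argument for $1^k$ is dual. Hence $P_{\mathrm{maj}}\subseteq P^*$. ∎

## 6. Proof of Theorem 5

Tiling reductions were used for other PCSP meta-problems by Larrauri [Lar]. Here Theorem 3 lets us extract a *periodic* tiling from any finite tractable sandwich.

Let $V=\{0,e_1,e_2\}\subseteq\mathbb Z^2$, where $e_1,e_2$ are the unit vectors. A *tile system* is a finite set $T$ with relations $\rho_{e_1},\rho_{e_2}\subseteq T^2$. Let $\rho_0$ be equality. A *tiling* is a map $\theta:\mathbb Z^2\to T$ such that $(\theta(x),\theta(x+v))\in\rho_v$ for all $x\in\mathbb Z^2$ and $v\in V$. It is *periodic* if it is invariant under $m\mathbb Z^2$ for some $m\ge1$.

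The existence of a periodic tiling is undecidable [GK]. There is also a tile system that has tilings but no periodic tiling [Ber]. Taking the disjoint union with that system shows that the problem stays undecidable for systems that have a tiling. Let $T$ be such a system.

**The structure $\mathbb A$.** Put $A=\{-1,0,1\}^2$ and
$$P^v=\{(x,y,z)\in A^3:x+y+z=v\}\qquad(v\in V).$$
The intersection of the binary projections is $\{(x,y):x+y\in\{0,1\}^2\}$. This is the direct square of the graph on $\{-1,0,1\}$ with a loop at $0$ and edges $\{0,1\}$ and $\{1,-1\}$. It is connected and non-bipartite, so Theorem 3 applies.

**The structure $\mathbb B_T$.** Its elements are triples $b=(\kappa(b),\alpha(b),\beta(b))$ with
$$\kappa(b)\in\{*\}\cup(\{1,2\}\times\{0,1,2\}),\qquad\alpha(b),\beta(b)\in T.$$
A triple of elements belongs to the relation $Q^v$ if every ordering $(b,b',b'')$ of it satisfies both of the following conditions.

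- **(B1)** If $v=0$ and $\kappa(b)=\kappa(b')=\kappa(b'')$, then this common value is $*$.
- **(B2)** If $\kappa(b'')=*$, then $(\beta(b),\alpha(b'))\in\rho_v$.

The structure $\mathbb B_T$ is symmetric and computable from $T$.

**The PCSP is in P.** Let $\theta$ be a tiling. Label $0\in\mathbb Z^2$ by $\ell(0)=*$. For $x\ne0$, let $\ell(x)=(i,j)$, where $i$ is the first nonzero coordinate of $x$ and $j\in\{0,1\}$ records its sign. Consider the map
$$x\longmapsto(\ell(x),\theta(x),\theta(-x)).\tag{10}$$
Three vectors with the same label $(i,j)$ cannot sum to zero, which gives (B1). If $x+y+0=v$, then $(\theta(-x),\theta(y))\in\rho_v$, which gives (B2).

Thus $(\mathbb Z^2;(x+y+z=v)_{v\in V})$ is a sandwich. So $(\mathbb A,\mathbb B_T)$ is a template, and its PCSP reduces to solving linear equations over the integers.

**A periodic tiling gives a finite tractable sandwich.** Suppose that $\theta$ is invariant under $m\mathbb Z^2$. Let $G=\mathbb Z_{3m}^2$, with coordinates represented in $\{0,\dots,3m-1\}$. Put $\ell(x)=*$ for $x\in mG$. Otherwise put $\ell(x)=(i,j)$, where $i$ is the first coordinate not divisible by $m$ and $jm<x_i<(j+1)m$. This is the familiar colouring by thirds; see for example [NVŽ].

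If three elements have the same label $(i,j)$, the sum of their $i$-th coordinates lies strictly between $3jm$ and $3(j+1)m$. So they do not sum to zero in $G$, and (B1) holds for the map (10). Condition (B2) holds because $\theta$ is invariant under $mG$. Reduction modulo $3m$ maps $\mathbb A$ to $(G;(x+y+z=v)_{v\in V})$. This structure is therefore a finite tractable sandwich.

**A finite tractable sandwich gives a periodic tiling.** By Theorem 3, there are homomorphisms
$$\mathbb A\to\bigl(G;(x+y+z\in K_v)_{v\in V}\bigr)\to\mathbb B_T$$
with $G$ a finite abelian group. Through the second homomorphism, regard $\kappa,\alpha,\beta$ as functions on $G$.

Let $a\in G$ be the image of $0\in A$. Since $(0,0,0)\in P^0$, condition (B1) gives $\kappa(a)=*$. Choose $g_v\in K_v-a$. Applying (B2) to $(x,g_v-x,a)$ gives
$$(\beta(x),\alpha(g_v-x))\in\rho_v\qquad(x\in G,\ v\in V).$$
For $v=0$, this says that $\beta(x)=\alpha(g_0-x)$. Therefore $(\alpha(y),\alpha(y+g_v-g_0))\in\rho_v$ for all $y\in G$. It follows that
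$$\theta(n_1,n_2)=\alpha\bigl(n_1(g_{e_1}-g_0)+n_2(g_{e_2}-g_0)\bigr)$$
is a tiling invariant under $|G|\mathbb Z^2$.

We have shown that $(\mathbb A,\mathbb B_T)$ is finitely tractable if and only if $T$ has a periodic tiling. This proves undecidability.

Finally, tractability of a given finite structure is decidable by (F1). A computable bound on the size of a smallest finite tractable sandwich would therefore make finite tractability decidable by exhaustive search. ∎
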